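\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newcommand{\dd}{\,{\rm d}}
\newcommand\R{{\mathbb{R}}}
\newcommand\Z{{\mathbb{Z}}}
\renewcommand\S{{\mathbb{S}}}
\newcommand\K{{\mathcal K}}
\newcommand\D{{\mathcal D}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\TV}{TV}
\DeclareMathOperator{\arsinh}{arsinh}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quantitative Liouville theorems for Degasperis--Procesi]
{Sharp quantitative Liouville theorems for the Degasperis--Procesi equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a nontrivial strong solution of the Degasperis--Procesi equation, of period one, whose initial datum vanishes at some point, blows up no later than $1/(\max u_0-\min u_0)$. The constant is optimal. For every period, we also show that all entropy solutions are, at time $t$, within $C/t$ in total variation of a function with one-signed momentum, where $C$ depends only on the period. The rate is optimal, and for periods up to $2\sqrt2\,\pi$ and nonzero mean we find the best constant as $t\to\infty$. A Liouville theorem for ancient entropy solutions follows.
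\end{abstract}

\maketitle

\section{Introduction and main results}

This paper deals with solutions of period $L>0$ of the Degasperis--Procesi equation
\[
u_t-u_{txx}+4uu_x=3u_xu_{xx}+uu_{xxx},
\]
an integrable model for shallow water waves \cite{DP99,CL09}. On the circle $\S=\R/L\Z$ it takes the form
\begin{equation}\label{DP}
u_t+\Bigl(\frac{u^2}2\Bigr)_x+P_x=0,\qquad P=\frac32\,p*u^2,
\end{equation}
where $p$ is the periodic kernel of $(1-\partial_x^2)^{-1}$:
\[
p(x)=\frac{\cosh(x-L/2)}{2\sinh(L/2)},\qquad 0\le x\le L.
\]
For smooth solutions, the momentum $m=u-u_{xx}$ obeys $m_t+um_x+3u_xm=0$.

Each $u_0\in H^s(\S)$, $s>3/2$, gives rise to a unique maximal strong solution $u\in C([0,T^*),H^s)\cap C^1([0,T^*),H^{s-1})$. The time $T^*$ is independent of $s$ and lower semicontinuous in $u_0$, and it can be finite only if $u_x$ becomes unbounded; see \cite{Yin03,ELY07}.

Brandolese \cite{Bra16} proved, for $L=1$, that a global strong solution with a zero is trivial. Our first result is the optimal quantitative form of his theorem. We write $\osc f=\max f-\min f$.

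\begin{theorem}\label{th:sharp}
Let $L=1$ and $s>3/2$. If $u_0\in H^s(\S)$ vanishes at some point and $u_0\not\equiv0$, then
\[
T^*\le\frac1{\osc u_0}.
\]
The constant $1$ cannot be lowered, even for smooth odd data.
\end{theorem}

Solutions can be continued after the blowup if shocks are allowed \cite{CK06,CK15}. An \emph{entropy solution} on a time interval $I$ is a function $u\in C(I,L^1(\S))\cap L^\infty_{\rm loc}(I,L^\infty(\S))$ solving \eqref{DP} in the sense of Kru\v zkov \cite{Kru70}, with $-P_x$ regarded as a source term. Its mass $N=\int_\S u\dd x$ is constant. We say that $u(t)$ \emph{has a zero} if $\inf u(t)\le0\le\sup u(t)$, the bounds being essential ones.

Let $\K$ be the set of functions $\pm p*\mu$, with $\mu$ a finite nonnegative measure. These are the functions with one-signed momentum. They are Lipschitz, and the only one that has a zero is the zero function. We measure the distance to $\K$ by
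\[
\D(f)=\inf\Bigl\{\TV(f-v):\ v\in\K,\ \textstyle\int_\S v=\int_\S f\Bigr\},
\]
where $\TV$ is the total variation on $\S$. Here $\|f-v\|_\infty\le\TV(f-v)$, so $\D(f)=0$ exactly when $f\in\K$. The next theorem makes no assumption on the behavior of $u$ as $t\to0$.

\begin{theorem}\label{th:entropy}
Let $L>0$, let $u$ be an entropy solution on $(0,T)$ of mass $N$, and let $0<t<T$.
\begin{enumerate}
\item[(i)] If $u(t)$ has a zero, then $\|u(t)\|_\infty\le(\sinh L)/t$ and $|N|t\le\cosh L-1$.
\item[(ii)] Whether or not $u(t)$ has a zero,
\[
\D(u(t))\le\frac{5(e^L-1)}t.
\]
\item[(iii)] If $L\le2\sqrt2\,\pi$ and $N\ne0$, then, with $C$ depending only on $L$,
\[
\D(u(t))\le\frac1t\Bigl(2L+C\,\frac{\log(2+|N|t)}{|N|t}\Bigr).
\]
\end{enumerate}
Conversely, for all $L>0$, $N\in\R$ and $c<2L$, there is an entropy solution of mass $N$ such that $\D(u(t))\ge c/t$ for all $t>0$.
\end{theorem}

Sending the initial time to $-\infty$, or reversing time, we obtain Liouville theorems for weak solutions. No growth condition in time is needed.

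\begin{corollary}\label{cor}
Let $L>0$.
\begin{enumerate}
\item[(a)] An entropy solution on $(-\infty,T)$ belongs to $\K$ at every time. If it has a zero at some time, it vanishes identically. Every element of $\K$ is a value of such a solution.
\item[(b)] If $u\in C([0,T)\times\S)$ solves \eqref{DP} in the sense of distributions and $u(0)\notin\K$, then $T\le5(e^L-1)/\D(u(0))$.
\end{enumerate}
\end{corollary}

As in \cite{Bra16}, the substitution $u(t,x)=v(t,x-\kappa t)+\kappa$ carries these statements over to the equation with dispersion, $v_t+vv_x+\partial_xp*(\frac32v^2+3\kappa v)=0$. For instance, if $L=1$ and a nonconstant datum $v_0$ takes the value $-\kappa$, then $T^*\le1/\osc v_0$.

The idea behind both theorems is to split the momentum as $m=n+\rho_x$, with $\rho\ge0$, in a way that is preserved by the evolution. In Theorem~\ref{th:sharp}, this shows that a long-lived solution with a zero must be close to a pair of peakons. In Theorem~\ref{th:entropy}, we can keep $n$ positive, and then $\int\rho^2/n$ obeys a closed differential inequality.

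Along the way we prove a one-sided estimate which involves neither the data nor the period.

\begin{proposition}\label{prop}
Every entropy solution on $(0,T)$ satisfies $u_x\le\sqrt{u^2+t^{-2}}$, in the sense that $x\mapsto\arsinh(t\,u(t,x))-x$ is nonincreasing on $\R$ for each $t$. In particular, if a strong solution has $u_0'(a)<-|u_0(a)|$ at some point, then $T^*\le(u_0'(a)^2-u_0(a)^2)^{-1/2}$.
\end{proposition}

\section{Comparison with earlier results}

Escher, Liu and Yin \cite[Theorem 3.8]{ELY07} obtained the blowup of nontrivial solutions having a zero at every time. Brandolese \cite{Bra16} showed that one zero suffices, by producing a point where $u_0'<-\sqrt{3/2}\,|u_0|$. His argument is for strong solutions and uses $p\pm\sqrt{3/2}\,p_x\ge0$, which fails for large periods. His theorem follows from Theorem~\ref{th:sharp}, and Corollary~\ref{cor} extends it to weak solutions of any period.

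For the Camassa--Holm equation, McKean \cite{McK04} characterized blowup by the signs of the momentum. Preston \cite{Pre21} did so for the periodic $\mu$-Camassa--Holm and $\mu$-Degasperis--Procesi equations. Luo, Ye and Yin \cite{LYY26} have recently done so for the Degasperis--Procesi equation in $H^s(\R)$, $s>5/2$. On the circle, data in $\K$ are known to give global solutions \cite{Yin03,Yin04}. Corollary~\ref{cor}(b) is therefore a criterion of McKean's type together with an explicit bound for the lifespan.

Luo, Ye and Yin also proved that $u_0'(a)<-|u_0(a)|$ forces blowup on the line. They bound the nonlocal term from below at a maximum point of $-u_x-|u|$. The proof of Proposition~\ref{prop} uses the same device for $u_x^2-u^2$, in the presence of shocks.

Entropy solutions were introduced by Coclite and Karlsen \cite{CK06}, who proved a one-sided estimate whose constant depends on the datum and on the time interval. They studied the periodic problem and its long-time behavior in \cite{CK15}. The point of Theorem~\ref{th:entropy} is that it has the optimal rate and is uniform over all solutions. Corollary~\ref{cor} depends on this uniformity: it would not follow from the convergence of each solution to $\K$.

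We borrow several tools. The system \eqref{ode} is the periodic form of Lundmark's shockpeakon equations \cite{Lun07}, which Hoel \cite{Hoe07} used as a numerical scheme. The examples proving optimality in Theorem~\ref{th:entropy} are variants of the periodic shock wave of \cite{ELY07}. Linear second-order equations along the flow appear in \cite{McK04,Pre21}, and the comparison with a Riccati solution issued from infinity is modelled on Hopf \cite{Hop48}. The constant $2L$ comes from an inequality of Exner, Harrell and Loss \cite{EHL99} (see also \cite{DELL18}): for positive $f\in H^1(\S)$,
\begin{equation}\label{EHL}
\int_\S f^{-2}\dd x\,\int_\S\Bigl(f^2-\frac{L^2}{\pi^2}f_x^2\Bigr)\dd x\le L^2.
\end{equation}

\section{Proofs}

Equation \eqref{DP} is invariant under $u\mapsto\lambda u(\lambda t,x)$, $\lambda>0$, and under $u\mapsto-u(t,-x)$. Strong solutions can also be reversed in time, by $u\mapsto-u(-t,x)$. Put $D_t=\partial_t+u\partial_x$. Wherever $u$ is smooth,
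\begin{equation}\label{char}
D_tu=-P_x,\qquad D_tu_x=F-u_x^2,\qquad\text{with } F=-P_{xx}=\tfrac32u^2-P.
\end{equation}
The energy $E=\int_\S u\,(1-\partial_x^2)(4-\partial_x^2)^{-1}u\dd x$ is conserved by strong solutions and is nonincreasing for entropy solutions. Indeed, if $U=(4-\partial_x^2)^{-1}u$, then $E=\int u^2-3\int uU$ and $U_t=-P_x/3$, while $\frac{\rm d}{{\rm d}t}\int u^2\le-2\int uP_x$, with equality for strong solutions.

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Suppose that $T^*\osc u_0>1$. We approximate $u_0$ in $H^s$ by smooth functions with a zero, and rescale. We may thus assume that $u$ is smooth on $[0,1]\times\S$, that $\osc u_0=1$, and that $\min u_0\le0\le\max u_0$.

Let $g=p(0)-p$. For $0\le x\le1$,
\[
g(x)=\frac{\sinh\frac x2\sinh\frac{1-x}2}{\sinh\frac12}\le\frac{x(1-x)}2,
\qquad |g'(x)|\le\bigl|\tfrac12-x\bigr|.
\]
Hence $0\le g\le\frac18$ and $|gg'|\le\frac1{40}$.

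\smallskip
\emph{Step 1: rough bounds.}
Let $q(t,\xi)$ be the flow of $u$, and $M(t)=1+\int_0^t\|P_x\|_\infty$. Then $\|u(t)\|_\infty\le M(t)$. The positive and negative parts of $p'$ both have integral $g(\frac12)$, so $\dot M\le\frac3{16}M^2$. Therefore $M(t)\le(1-\frac3{16}t)^{-1}\le1+\frac t4$ on $[0,1]$. Thus $|u|\le\frac54$, and along each characteristic $u$ changes by at most $t/4$ up to time $t$.

Let $q_1(t)<q_2(t)<q_1(t)+1$ be characteristics issued from a maximum point and from a minimum point of $u_0$, respectively. The arcs $I_1=(q_1,q_2)$ and $I_2=(q_2,q_1+1)$ have lengths $d_1$ and $d_2=1-d_1$. Set
\[
\varepsilon=d_2(0)>0,\qquad \eta=d_1(1)>0.
\]
We have $\dot d_1(0)=-1$ and $|u_0(q_1(0))|+|u_0(q_2(0))|=1$. Consequently,
\begin{equation}\label{rough}
\begin{gathered}
|\dot d_1+1|\le\tfrac t2,\qquad d_1\le(1-\tfrac t2)^2-\varepsilon,\qquad d_2\le\varepsilon+t+\tfrac{t^2}4,\\
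|u(t,q_1)|+|u(t,q_2)|\le H:=1+\tfrac t2.
\end{gathered}
\end{equation}
In particular $\varepsilon<\frac14$.

\smallskip
\emph{Step 2: comparison with two peakons.}
By \eqref{char}, $\ddot d_1=\frac32\int_\S ku^2$, where $k(x)=p'(q_1-x)-p'(q_2-x)$. If $c_i$ is the midpoint of $I_i$, then
\[
k=\frac{\sinh(d_2/2)}{\sinh(1/2)}\cosh(x-c_1)\ \text{ on }I_1,\qquad
k=-\frac{\sinh(d_1/2)}{\sinh(1/2)}\cosh(x-c_2)\ \text{ on }I_2.
\]
Put $\tau_i=\tanh(d_i/2)$. On $I_1$ we have $k\le\tau_2/(\tau_1+\tau_2)\le d_2/(2\tanh\frac12)$. Arguing in the same way on $I_2$, we get
\[
0\le k\le1.09\,d_2\ \text{ on }I_1,\qquad 0\le-k\le1.09\,d_1\ \text{ on }I_2.
\]

Let $h$ solve $h_{xx}=h$ on each $I_i$, with $h=u$ at the endpoints, and let $w=u-h$. By convexity, $|h|$ lies below the linear interpolation of its endpoint values. For suitable $A(t)$ and $B(t)$,
\[
h=A\,\frac{\cosh(x-c_i)}{\cosh(d_i/2)}+(-1)^iB\,\frac{\sinh(x-c_i)}{\sinh(d_i/2)}\qquad\text{on }I_i.
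\]
Integration gives
\[
\int_{I_i}|k|h^2=g(d_1)\bigl[(2-\tfrac43\tau_i^2)A^2+\tfrac23B^2\bigr],
\qquad N_h:=\int_\S h=2A(\tau_1+\tau_2).
\]
Since $g'(d_1)=\frac{\tau_2-\tau_1}{2(\tau_1+\tau_2)}$, it follows that $\frac32\int_\S kh^2=N_h^2\,(gg')(d_1)$. Moreover, $|N|\le1$ and $|N_h|\le\frac54$, so $|N_h^2-N^2|\le\frac94\int_\S|w|$. Hence
\begin{equation}\label{err}
\begin{gathered}
\ddot d_1-N^2(gg')(d_1)\le e_1+e_2,\\
e_i=\frac32\int_{I_i}k(u^2-h^2)+0.06\int_{I_i}|w|.
\end{gathered}
\end{equation}

\smallskip
\emph{Step 3: the size of $w$.}
Let $\omega(t)=\frac2\pi\sin\frac{\pi t}2$. We claim that, for $0<t<1$,
\begin{equation}\label{w}
\begin{gathered}
\|w\|_{L^1(I_i)}\le r_i\,d_i/2,\qquad \|w\|_{L^2(I_i)}\le r_i\sqrt{d_i/3},\\
\text{where}\quad r_1=\frac{1.1\,\eta}{\omega(1-t)},\qquad r_2=\frac{1.1\,\varepsilon}{\omega(t)}.
\end{gathered}
\end{equation}
The proof uses only $|u|\le\frac54$, so by time reversal it suffices to treat $I_2$.

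The function $X=q_\xi$ solves $\ddot X=F(t,q)X$. Let $Y$ solve the same equation with $Y(0)=0$ and $\dot Y(0)=1$. Since $F\ge-\frac32(\frac54)^2>-\frac{\pi^2}4$, Sturm's comparison shows that $Y/\omega$ is nondecreasing on $(0,1]$. In particular $Y\ge\omega$. Define $\theta$, $\rho$ and $n$ by
\[
\theta(t,q)=\dot Y/Y,\qquad \rho=\theta-u_x,\qquad n=u-\theta_x,
\]
so that $m=n+\rho_x$. The Wronskian $X\dot Y-\dot XY$ equals $1$. Therefore
\begin{equation}\label{mass}
\rho(t,q)=\frac1{XY}>0,\qquad
\int_{I_2(t)}\rho\dd x=\int_{I_2(0)}\frac{{\rm d}\xi}Y\le\frac\varepsilon{\omega(t)}.
\end{equation}
From $D_t\theta=F-\theta^2$ and $F_x=3uu_x-P_x$ we obtain $D_tn=2u\rho-(2\theta+u_x)n$. Along the flow this reads $\frac{\rm d}{{\rm d}t}(nXY^2)=2uY$. Also, $nXY^2=uXY^2-\dot Y_\xi Y+\dot YY_\xi$ tends to $0$ with $t$. It follows that $n=\lambda\rho$, where
\[
\lambda=\frac2Y\int_0^tuY\dd s,\qquad
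|\lambda|\le\frac5{2\omega(t)}\int_0^t\omega\dd s\le\frac5\pi<1.6.
\]

Fix $t$, and identify $I_2$ with $(0,\ell)$, where $\ell=d_2<1$. The Dirichlet Green function of $1-\partial_x^2$ is symmetric, and equals $G(x,y)=\sinh x\sinh(\ell-y)/\sinh\ell$ for $x\le y$. As $w-w_{xx}=\lambda\rho+\rho_x$,
\[
w(x)=\int_0^\ell\phi_y(x)\rho(y)\dd y,\qquad \phi_y(x)=\lambda(y)G(x,y)-\partial_yG(x,y).
\]
Here $\phi_y(x)=a\frac{\sinh x}{\sinh y}$ for $x<y$, and $\phi_y(x)=-b\frac{\sinh(\ell-x)}{\sinh(\ell-y)}$ for $x>y$, with
\[
a+b=1,\qquad b=\frac{\sinh(\ell-y)\,(\cosh y-\lambda\sinh y)}{\sinh\ell}.
\]
If $y\le0.7$, then $b\ge0$. Otherwise $b\ge-\sinh(0.3)\,(1.6-\coth1)>-0.1$. By symmetry $a>-0.1$, so $|a|,|b|\le1.1$. The convexity of $\sinh$ gives $\|\phi_y\|_1\le1.1\,\ell/2$ and $\|\phi_y\|_2\le1.1\sqrt{\ell/3}$. Together with \eqref{mass}, this proves \eqref{w}.

\smallskip
\emph{Step 4: the error terms.}
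Using $|u+h|\le\frac52$ and $d_1d_2\le\frac14$, we get
\begin{equation}\label{e1}
e_1\le(4.09\,d_2+0.06)\,\frac{r_1d_1}2\le\frac{0.6\,\eta}{\omega(1-t)}.
\end{equation}

On $I_2$ we work in $L^2(|k|\dd x)$. With $\beta=1.09\,d_1d_2/3$, we have $\|h\|\le H\sqrt\beta$ and $\|w\|\le r_2\sqrt\beta$, by \eqref{rough} and \eqref{w}. Moreover $\|u\|\ge(\|h\|-\|w\|)_+$, and $x^2-(x-y)_+^2$ is nondecreasing in both $x\ge0$ and $y\ge0$. So, with $r=\min(r_2,H)$,
\[
\int_{I_2}k(u^2-h^2)=\|h\|^2-\|u\|^2\le\beta\,r(2H-r).
\]
Put $\gamma=1.1\,(t+t^2/4)/\omega(t)$. By \eqref{rough}, $d_2r\le\varepsilon(r+\gamma)$, and hence
\[
d_2\,r(2H-r)\le\varepsilon(r+\gamma)(2H-r)\le\varepsilon(H+\gamma/2)^2.
\]
Since $\omega(t)\ge t(1-\frac5{12}t^2)$,
\[
(1-\tfrac t2)\gamma\le1.1\,\frac{1-\frac38t^2}{1-\frac5{12}t^2}<1.2.
\]
Also $(1-\frac t2)H\le1$ and $d_1\le(1-\frac t2)^2$, so $d_1(H+\gamma/2)^2\le1.6^2$. Finally, as $\gamma\le2.4$,
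\[
\int_{I_2}|w|\le d_2\min\bigl(\tfrac52,\tfrac{r_2}2\bigr)\le\bigl(\tfrac52+\tfrac\gamma2\bigr)\varepsilon\le3.7\,\varepsilon.
\]
Altogether,
\begin{equation}\label{e2}
e_2\le\bigl(\tfrac12\cdot1.09\cdot1.6^2+0.06\cdot3.7\bigr)\varepsilon\le1.64\,\varepsilon.
\end{equation}
Let $\bar e(t)$ be the sum of the right-hand sides of \eqref{e1} and \eqref{e2}. From $t/\omega(t)\le1+\frac57t^2$ we deduce
\[
\int_0^1(1-t)\,\bar e(t)\dd t\le0.75\,\eta+0.82\,\varepsilon.
\]

\smallskip
\emph{Step 5: the contradiction.}
Let $V=\bigl(\dot d_1^{\,2}-N^2g(d_1)^2\bigr)^{1/2}$. As $\dot d_1\le-\frac12$ and $|Ng|\le\frac18$, we have $V\le-\dot d_1\le1.04\,V$. By \eqref{err},
\[
\dot V=\frac{\dot d_1}V\bigl(\ddot d_1-N^2(gg')(d_1)\bigr)\ge-1.04\,\bar e.
\]
Furthermore $V(0)\ge1-\varepsilon^2/4\ge1-\varepsilon/16$. Thus
\[
1-\varepsilon-\eta=-\int_0^1\dot d_1\dd t\ge\int_0^1V\dd t
\ge1-\frac\varepsilon{16}-1.04\,(0.75\,\eta+0.82\,\varepsilon).
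\]
This gives $\varepsilon+\eta\le0.92\,\varepsilon+0.78\,\eta$, which is impossible. The bound on $T^*$ is proved.

\smallskip
\emph{Step 6: optimality.}
Let $0<a<b<\frac12$. Take a smooth odd initial momentum whose restriction to $(0,\frac12)$ is nonnegative, has integral $1$, and is supported in $[a,b]$. The solution remains odd. On $(0,\frac12)$ we have $m\ge0$ and
\[
u(t,x)=\int_0^{1/2}G(x,y)\,m(t,y)\dd y\ge0,
\]
where $G(x,y)=g(x+y)-g(x-y)$ is the Green function of Step~3 with $\ell=\frac12$. Hence $m(t)$, restricted to $(0,\frac12)$, is supported in $[a,z(t)]$, where $z(t)=q(t,b)$.

The function $g^2$ is $C^2$ on $\S$, and on $(0,1)$ it is a combination of $1$, $e^{\pm x}$ and $e^{\pm2x}$. So $(1-\partial_x^2)(4-\partial_x^2)g^2$ is a constant plus a multiple of the Dirac mass. Therefore
\begin{align*}
\Gamma&=-\frac12\iint_{\S^2}g(x-y)^2m(x)m(y)\dd x\dd y\\
&=\iint_{(0,1/2)^2}\bigl[g(x+y)^2-g(x-y)^2\bigr]m(x)m(y)\dd x\dd y
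\end{align*}
is a linear combination of $N^2$ and $E$, and is conserved. For $0<x\le y\le z$ we have $G(z,x)\le G(y,x)$. By the concavity of $g$ on $[0,1]$, we also have
\[
G(z,y)\le G(y,y)=g(2y)\le g(x+y)+g(y-x).
\]
Multiplying these two inequalities and integrating, we find $\dot z^2=u(t,z)^2\le\Gamma$.

If $T^*<(\frac12-b)/\sqrt\Gamma$, then $z$ stays away from $\frac12$. The inequality $\sqrt\Gamma\ge u(t,z)\ge G(z,a)\int_0^{1/2}m$ then bounds $\|m\|_1$, and hence $\|u_x\|_\infty$, on $[0,T^*)$. This is impossible, so $T^*\ge(\frac12-b)/\sqrt\Gamma$.

As $a\to b$, both $\sqrt\Gamma$ and $u_0(b)$ tend to $g(2b)$. Since $\osc u_0\ge2u_0(b)$, we get $\liminf T^*\osc u_0\ge1-2b$, and $b$ is arbitrarily small.
\end{proof}

We now turn to entropy solutions, with arbitrary $L$. Since $\frac14\|u\|_2^2\le E\le\|u\|_2^2$ and $|p'|\le\frac12$, we have $\|P_x(t)\|_\infty\le3\|u(s)\|_2^2$ for $s\le t$. The maximum principle for scalar balance laws gives
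\begin{equation}\label{maxp}
\inf u(s)-3(t-s)\|u(s)\|_2^2\le u(t)\le\sup u(s)+3(t-s)\|u(s)\|_2^2.
\end{equation}
For two entropy solutions bounded by $M$, Kru\v zkov's $L^1$ estimate and Gronwall's lemma give (see \cite{Kru70,CK06,CK15})
\begin{equation}\label{stab}
\|u(t)-\tilde u(t)\|_1\le e^{3M(t-s)}\|u(s)-\tilde u(s)\|_1.
\end{equation}

We shall approximate entropy solutions by \emph{shockpeakon sums}
\begin{equation}\label{sum}
u=\sum_{i=1}^\nu\bigl[n_i\,p(x-x_i)+\rho_i\,p'(x-x_i)\bigr],
\end{equation}
where $\rho_i>0$ and $x_1<\dots<x_\nu<x_1+L$. Their mass is $\sum n_i$. At $x_i$, the functions $u$ and $u_x$ jump by $-\rho_i$ and $-n_i$. Let $u_i$ and $\theta_i$ be the averages of their one-sided limits there, and consider the system
\begin{equation}\label{ode}
\dot x_i=u_i,\qquad \dot\rho_i=-\theta_i\rho_i,\qquad \dot n_i=2u_i\rho_i-2\theta_in_i.
\end{equation}
It preserves the positivity of $\rho_i$, and it implies
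\begin{equation}\label{key}
\frac{\rm d}{{\rm d}t}\,\frac{n_i}{\rho_i^2}=\frac{2u_i}{\rho_i}.
\end{equation}
When points $x_i$ collide, we merge them, adding their $n_i$ and their $\rho_i$.

\begin{lemma}\label{lem:sum}
Starting from any sum \eqref{sum} at $t=0$, this procedure defines an entropy solution on $[0,\infty)$, for which $\arsinh(tu)-x$ is nonincreasing in $x$.
\end{lemma}

\begin{proof}
Equation \eqref{DP} is equivalent to $m_t+(4\partial_x-\partial_x^3)f=0$, with $f=u^2/2$. In each gap between consecutive points, $u=ae^x+be^{-x}$, so $(4\partial_x-\partial_x^3)f$ vanishes there. The jumps at $x_i$ are
\[
[f]=-\rho_iu_i,\qquad [f_x]=-\rho_i\theta_i-n_iu_i,\qquad [f_{xx}]=-2n_i\theta_i-2\rho_iu_i.
\]
The coefficients of $\delta_{x_i}''$, $\delta_{x_i}'$ and $\delta_{x_i}$ in the equation are
\[
-\rho_i\dot x_i-[f],\qquad \dot\rho_i-n_i\dot x_i-[f_x],\qquad \dot n_i+4[f]-[f_{xx}],
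\]
and they vanish by \eqref{ode}. All the jumps of $u$ are downward, so $u$ is an entropy solution as long as it is defined.

For the $i$-th gap, put $\zeta_i=2\sqrt{-ab}$ if $a>0>b$, and $\zeta_i=0$ otherwise. In the first case $u_x=\sqrt{u^2+\zeta_i^2}$ in the gap, and in the second $u_x\le|u|$. Let $\zeta=\max_i\zeta_i$, and consider a time at which $\zeta=\zeta_i>0$. Then $\arsinh(u/\zeta)-x$ is nonincreasing on $\R$. At a point $x$ of the $i$-th gap write $u=\zeta\sinh\sigma$ and $u_x=\zeta\cosh\sigma$. Applying $D_t$ to $\zeta_i^2=u_x^2-u^2$ and using \eqref{char}, we get
\[
2\dot\zeta_i=\zeta^2(\cosh^3\sigma-3\cosh\sigma)-e^\sigma(P-P_x)-e^{-\sigma}(P+P_x).
\]
Here $(P\pm P_x)(x)=\frac32\int_0^\infty e^{-z}u(x\pm z)^2\dd z\ge0$. If $\sigma\ge0$, then $u(x-z)\ge\zeta\sinh(\sigma-z)\ge0$ for $0\le z\le\sigma$. Hence
\begin{align*}
e^\sigma(P-P_x)&\ge\frac32\zeta^2\int_0^\sigma e^z\sinh^2z\dd z\ge3\zeta^2\int_0^\sigma\sinh^3z\dd z\\
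&=\zeta^2(\cosh^3\sigma-3\cosh\sigma+2).
\end{align*}
If $\sigma<0$, the same bound holds for $e^{-\sigma}(P+P_x)$. Thus $\dot\zeta_i\le-\zeta^2$. Between collisions, $\zeta$ is continuous, and it is locally Lipschitz where it is positive. So it is nonincreasing, and $\dot\zeta\le-\zeta^2$ almost everywhere.

Suppose that the solution of \eqref{ode} has a finite maximal time. By \eqref{maxp}, $u$ is bounded up to that time, and so are the $\rho_i$. The bound on $\zeta$ bounds $\theta_i$ from above, so the $\rho_i$ stay away from zero. By \eqref{key}, the $n_i$ are bounded. Hence the right-hand sides of \eqref{ode} are bounded, all the parameters have limits, and a collision must occur. The merged sum is the $L^1$ limit of $u$. Merging only removes gaps, so it does not increase $\zeta$. There are at most $\nu-1$ collisions. The solution is therefore global, and $\zeta(t)\le1/t$.
\end{proof}

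\begin{lemma}\label{lem:approx}
Let $u$ be an entropy solution of mass $N$ on $[t_1,t_2]$. There is a sequence of solutions $u^\nu$ as in Lemma~\ref{lem:sum}, starting at time $t_1$ with all $n_i=N/\nu$, which converges to $u$ in $C([t_1,t_2],L^1)$. If $\mu$ is continuous and $u(t)\ge\mu(t)$ on $[t_1,t_2]$, then $u^\nu(t)\ge\mu(t)-o(1)$ uniformly.
\end{lemma}

\begin{proof}
Let $f$ be a mollification of $u(t_1)$. The function $f-f''-N/L$ has mean zero, so it is the derivative of a smooth periodic function $\rho$, which we may take positive. Then $f=p*(N/L)+p'*\rho$. The Riemann sums of these convolutions, with nodes $iL/\nu$, have the required form. They converge to $f$ in $L^\infty$, because $p$ and $p'$ have bounded variation. A diagonal choice gives data converging to $u(t_1)$ in $L^1$, with values between $\inf u(t_1)-o(1)$ and $\sup u(t_1)+o(1)$. The solutions converge by \eqref{maxp} and \eqref{stab}.

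On $[t_1,t_1+\tau]$, the lower bound follows from \eqref{maxp}, up to an error that tends to zero with $\tau$. For $t\ge t_1+\tau$, Lemma~\ref{lem:sum} gives $u^\nu_x\le C_\tau$. So, for every $z>0$,
\[
u^\nu(t,x)\ge\frac1z\int_x^{x+z}u^\nu(t)-C_\tau z\ge\mu(t)-\frac{\|u^\nu(t)-u(t)\|_1}z-C_\tau z.
\]
Let $\nu\to\infty$, then $z\to0$, and then $\tau\to0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop}]
By the two lemmas, $\arsinh((t-t_1)u(t,x))-x$ is nonincreasing whenever $0<t_1<t$. Let $t_1\to0$. For a strong solution and $T<T^*$, the estimate for $-u(T-t,x)$, as $t\to T$, gives $-u_0'\le\sqrt{u_0^2+T^{-2}}$. This is the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:entropy}]
By reflection, we may assume that $N\ge0$.

\smallskip
\emph{Step 1: proof of {\rm(i)}, and a lower bound.}
The function $W=\arsinh(tu(t))$ is periodic and $W_x\le1$, so its oscillation is at most $L$. If $u(t)$ has a zero, then $|W|\le L$, which is the first bound in (i).

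Let $W_0=\inf W$. There is $x_0$ such that $W(x_0+z)\le W_0+z$ for $z>0$. Hence
\[
Nt\le\int_0^L\sinh(W_0+z)\dd z=(\cosh L-1)\cosh W_0+\sinh L\sinh W_0.
\]
If $W_0\le0$, the same comparison gives
\begin{equation}\label{plus}
Nt\le t\int_\S u_+(t)\dd x\le\cosh L-1,
\end{equation}
which completes (i). If $N>0$ and $t>t_0:=(\cosh L-1)/N$, then $W_0>0$. Using $\cosh W_0\le1+\sinh W_0$, we obtain
\begin{equation}\label{low}
u(t)\ge\mu(t):=\frac N{e^L-1}\Bigl(1-\frac{t_0}t\Bigr),\qquad t>t_0.
\end{equation}

\smallskip
\emph{Step 2: proof of {\rm(ii)} when $Nt\le4(\cosh L-1)$.}
Either $u(t)>0$ and $\int|u|=N$, or \eqref{plus} holds and $\int|u|\le2\int u_+$. In both cases $t\int|u|\le4(\cosh L-1)$. Constants belong to $\K$, and $u_x\le|u|+1/t$. Therefore
\[
t\,\D(u(t))\le t\TV(u(t))=2t\int_\S(u_x)_+\le8(\cosh L-1)+2L\le5(e^L-1).
\]

\smallskip
\emph{Step 3: proof of {\rm(ii)} when $N>0$ and $t\ge4t_0$.}
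Apply Lemma~\ref{lem:approx} on $[t_1,t]$, with $t_1=1.1\,t_0$. For large $\nu$, the solution $u^\nu$ is positive, by \eqref{low}. Its coefficients $n_i$ then remain positive, by \eqref{key}. Set
\[
R=\sum_i\rho_i,\qquad Q=\sum_i\frac{\rho_i^2}{n_i},\qquad Z=(NQ)^{-1/2}.
\]
By the Cauchy--Schwarz inequality, $R\le1/Z$, and $Q$ does not increase at a collision. Between collisions, \eqref{key} and H\"older's inequality give
\[
\dot Q=-2\sum_i\frac{u_i\rho_i^3}{n_i^2},\qquad
Q^{3/2}\le\Bigl(\sum_i\frac{u_i\rho_i^3}{n_i^2}\Bigr)\Bigl(\sum_i\frac{n_i}{u_i^2}\Bigr)^{1/2}.
\]
Consequently, at time $s$,
\begin{equation}\label{Z}
\dot Z\ge\Bigl(N\sum_i\frac{n_i}{u_i^2}\Bigr)^{-1/2}\ge\frac{\mu(s)-o(1)}N.
\end{equation}
Now $\int_{t_1}^{4t_0}(1-t_0/s)\dd s=(2.9-\log\frac{40}{11})\,t_0>1.6\,t_0$, and the integrand is at least $\frac34$ for $s\ge4t_0$. So, for large $\nu$,
\begin{equation}\label{R}
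R(s)\le\frac1{Z(s)}\le\frac{5(e^L-1)}{2s},\qquad 4t_0\le s\le t.
\end{equation}

The function $v^\nu=\sum n_i\,p(\cdot-x_i)$ belongs to $\K$ and has mass $N$. Since $p''=p-\delta$, we have $\TV(p')=2$, so $\TV(u^\nu-v^\nu)\le2R$. The functions $v^\nu(t)$ are uniformly bounded and uniformly Lipschitz, and a subsequence converges to an element of $\K$ of mass $N$. By the lower semicontinuity of the total variation,
\begin{equation}\label{DZ}
\D(u(t))\le\limsup_{\nu\to\infty}\,2/Z(t).
\end{equation}
With \eqref{R}, this proves (ii).

\smallskip
\emph{Step 4: proof of {\rm(iii)}.}
We keep the setting of Step 3, and write $v=v^\nu(s)$ and $f=v^{-1/2}$. Integration by parts gives
\[
\sum_i\frac{n_i}{v(x_i)^2}=\int_\S\Bigl(\frac1v-\frac{2v_x^2}{v^3}\Bigr)\dd x=\int_\S(f^2-8f_x^2)\dd x\le\frac{L^2}N,
\]
where we used \eqref{EHL} and $L^2\le8\pi^2$. Also $|u_i-v(x_i)|\le R/2$ and $v\ge N/(2\sinh(L/2))$. By \eqref{R}, there is $C_1$, depending only on $L$, such that $u_i\ge(1-\frac{C_1}{Ns})\,v(x_i)$ for $4t_0\le s\le t$. The first inequality in \eqref{Z} now gives $L\dot Z\ge1-\frac{C_1}{Ns}$. Hence
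\[
LZ(t)\ge t-4t_0-\frac{C_1}N\log\frac t{4t_0}.
\]
As $Nt_0=\cosh L-1$, this and \eqref{DZ} prove (iii) when $Nt$ exceeds a constant depending only on $L$. For the remaining values of $Nt$, (iii) follows from (ii) by enlarging $C$.

\smallskip
\emph{Step 5: optimality.}
Take $\nu$ equally spaced points, with
\[
n_i=\frac N\nu,\qquad \rho_i=\frac2t\tanh\frac L{2\nu}.
\]
Then $u_i=\alpha n_i$ and $\theta_i=\alpha\rho_i$, where $\alpha=\sum_jp(jL/\nu)=\frac12\coth\frac L{2\nu}$. So \eqref{ode} holds for $t>0$ if the points move at speed $\alpha N/\nu$. Every $v\in\K$ is continuous, so the periodic function $u-v$ has downward jumps of total size $\sum\rho_i$. Therefore
\[
t\,\D(u(t))\ge4\nu\tanh\frac L{2\nu},
\]
and the right-hand side tends to $2L$ as $\nu\to\infty$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
(a) By Theorem~\ref{th:entropy}, $\D(u(t))\le5(e^L-1)/(t-s)$ for all $s<t$. Hence $u(t)\in\K$. If $u$ has a zero at some time, then $N=0$, and the only element of $\K$ of mass zero is $0$. Conversely, each datum in $\K$ generates a global Lipschitz solution \cite{Yin04}, and by time reversal also one for negative times. Lipschitz solutions are entropy solutions.

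(b) Continuous distributional solutions of a scalar balance law with smooth flux and bounded source are Kru\v zkov solutions \cite{ABC16}. So $-u(T'-t,x)$ is an entropy solution on $(0,T')$ for every $T'<T$. We apply Theorem~\ref{th:entropy}(ii) and let $t\to T'$. The compactness argument leading to \eqref{DZ} gives $\D(u(0))\le5(e^L-1)/T'$.
\end{proof}

We end with what is not settled here. The proof of Theorem~\ref{th:sharp} uses the reversibility of strong solutions and the value of the period, and we have not found the best constants in Theorem~\ref{th:entropy}(i) and (ii). The example in Step~5 above, with $\nu=1$ and $N$ chosen so that $u(t,x_1+)=0$, shows that $\sinh L$ cannot be replaced by a number smaller than $2\tanh(L/2)$. For $L=1$, the best constant in the bound for $\|u(t)\|_\infty$ thus lies between $0.92$ and $1.18$.

\end{document}
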